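# Multiphoton resonances of arbitrary order and exact level crossings in the generalized Rabi model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three- to six-photon resonances of the generalized Rabi model (gRM), which has one- and two-photon couplings $\lambda$ and $\kappa$, are known from third-order perturbation theory. We determine the $N$-photon resonance for every $N\ge3$. At weak coupling we obtain a product formula for the energy splitting, with a relative error that is uniform in the photon number and in the ratio of the couplings. The splitting vanishes exactly on $\lfloor (N-1)/4\rfloor$ curves $\kappa\simeq c_k\lambda^2/\omega_c$, and at no other weak positive couplings. The gRM therefore has true level crossings although its parity symmetry is broken. They already occur in the five- and six-photon resonances, where third-order theory predicts an open gap. We also prove that an induced Kerr interaction can block chiral photon transfer in a three-resonator junction even when hopping is much faster than the multiphoton oscillation, and we give the couplings at which this interaction cancels.

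## I. INTRODUCTION

The quantum Rabi model describes a two-level atom coupled to one mode of light. Its counter-rotating terms, which are accessible in circuit quantum electrodynamics [1], let the atom exchange several photons with the mode at once. For a classical field, Shirley obtained the leading coupling for every odd number of photons [2]. For a quantized field, the three-photon resonance was analyzed by Ma and Law [3], and related processes in Refs. [4,5]. The three-photon case remains a benchmark in recent work on robust control and effective Hamiltonians [6,7].

Adding a two-photon coupling gives the generalized, or mixed, Rabi model (gRM), which lacks the parity symmetry of either pure model [8,9]. Duan, Xie, and Chen solved it in terms of a transcendental determinant, and found that the level crossings of the pure models become avoided crossings [9]. Ma showed that the gRM has three- to six-photon resonances at third order and derived their effective Hamiltonians [10]. That calculation does not reach seven or more photons and carries no error bound. Its four coupling strengths are all nonzero whenever $\lambda\kappa\neq0$.

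The first goal of this paper is to determine the $N$-photon resonance for all $N\geq3$, throughout the weak-coupling region. We sum the leading paths in closed form and prove that the resulting polynomial has only real zeros. We then show that these zeros survive all higher orders. The outcome is a factorization of the exact coupling, Eq. (20), which classifies the weak-coupling degeneracies of the resonant pair. For example, the five- and six-photon gaps close on curves with $\kappa\simeq 3\lambda^2/(4\sqrt{10}\,\omega_c)$ and $\kappa\simeq4\lambda^2/(5\omega_c)$, respectively.

The closest mathematical precedent known to us is the work of Djakov and Mityagin on Hill's equation with two harmonics [11]. They found a product formula for the gaps when the second harmonic scales as the square of the first. We use the same scaling and the same type of two-level reduction, together with an exponential substitution familiar from that equation [12]. Our polynomial is different, and the reality of its zeros needs a separate argument. The crossings also differ from those of the asymmetric Rabi model, which occur at integer values of a scaled bias [13].

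The second goal concerns chiral transport. Three resonators joined by a junction with a synthetic flux can circulate photons in one direction [14,15]. Reference [10] proposed that circulation is governed by the ratio of the hopping amplitude to the multiphoton coupling. We derive an effective Hamiltonian with an error bound, and show that this criterion is not sufficient for $N\ge5$.

Section II reduces the gRM to two levels. Section III derives the coupling for arbitrary $N$, and Sec. IV discusses the level crossings. Section V treats chiral transport, and Sec. VI concludes. The appendices contain the remaining proofs.

## II. THE GENERALIZED RABI MODEL AND ITS REDUCTION TO TWO LEVELS

With $\hbar=1$, the Hamiltonian is

$$H=\frac{\omega_a}{2}\sigma_z+\omega_c a^\dagger a+\lambda(a+a^\dagger)\sigma_x+\kappa(a^2+a^{\dagger2})\sigma_x. \tag{1}$$

We fix $N\ge3$, measure energies in units of $\omega_c$, and write $x=\lambda/\omega_c$, $y=\kappa/\omega_c$, and $\delta=\omega_a/\omega_c-N$. Up to a constant,

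$$\begin{aligned}H&=H_0+\delta|e\rangle\langle e|+V,\qquad H_0=a^\dagger a+N|e\rangle\langle e|,\\ V&=\left[x(a+a^\dagger)+y(a^2+a^{\dagger2})\right]\sigma_x.\end{aligned} \tag{2}$$

For each $n\geq0$, the bare states $|e,n\rangle$ and $|g,n+N\rangle$ have the same unperturbed energy $\nu=n+N$. The small parameter is

$$\rho=\sqrt{\nu x^2+\nu^2y^2}. \tag{3}$$

By *weak coupling* we mean $\rho<r_N$, for a sufficiently small $r_N>0$ that depends only on $N$. Unless stated otherwise, the constants in all error terms also depend only on $N$. In particular, they do not depend on $n$ or on the ratio of $x$ to $y$.

### A. Exact effective coupling

Let $P$ project onto the two bare states, and let $Q=1-P$. Eliminating all other states at energy $\nu+\varepsilon$ [16] gives the $2\times2$ self-energy

$$\Sigma(\delta,\varepsilon)=\sum_{m\ge1}PV(GV)^mP,\qquad G=\frac{Q}{\nu+\varepsilon-H_0-\delta|e\rangle\langle e|}. \tag{4}$$

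We define the resonant detuning $\delta_*$, the level shift $\varepsilon_*$, and the effective coupling $\Omega$ by

$$\varepsilon_*=\delta_*+\Sigma_{ee}(\delta_*,\varepsilon_*)=\Sigma_{gg}(\delta_*,\varepsilon_*),\qquad \Omega=\Sigma_{ge}(\delta_*,\varepsilon_*). \tag{5}$$

Nothing is truncated in these definitions. Appendix A proves that, at weak coupling, the series converges and Eq. (5) has a unique small solution, analytic in $x$ and $y$.

The same appendix shows that, for $|\delta|\le1/8$, the Hamiltonian has exactly two eigenvalues within $1/4$ of $\nu$, counted with multiplicity. Their separation is

$$\Delta=D\,[1+O(\rho^2)],\qquad D=\sqrt{(\delta-\delta_*)^2+4\Omega^2}. \tag{6}$$

For all times $t$,

$$\left|\langle g,n+N|e^{-iHt}|e,n\rangle\right|=\frac{2|\Omega|}{D}\left|\sin\frac{\Delta t}{2}\right|+O(\rho^2), \tag{7}$$

where the first term is omitted if $D=0$. The error in Eq. (6) is relative, so the levels cross if and only if $\delta=\delta_*$ and $\Omega=0$.

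The term $m=1$ of Eq. (4) gives

$$\delta_*=-\frac{2N(2n+N+1)}{N^2-1}x^2-\frac{2N(n^2+\nu^2+2n+N-2)}{N^2-4}y^2+O(\rho^4), \tag{8}$$

which is the Stark shift found in Ref. [10]. It remains to determine $\Omega$.

## III. MULTIPHOTON RESONANCES WITH AN ARBITRARY NUMBER OF PHOTONS

### A. Selection rules

The element $\Sigma_{ge}$ is a sum over paths from $|e,n\rangle$ to $|g,n+N\rangle$ that avoid both states in between. A path with $p$ one-photon steps and $q$ two-photon steps contributes to $x^py^q$. Every step flips the atom, so $p+q$ is odd. The net change in photon number is $N$. Hence

$$p\equiv N,\quad q\equiv N+1\pmod2,\qquad p+2q\ge N,\qquad p\ne0\ \text{ if }4\mid N. \tag{9}$$

The last rule holds because an odd number of steps $\pm2$ cannot sum to a multiple of four. In a closed path, $p$ and $q$ are both even. Thus $\delta_*$ and $\varepsilon_*$ are power series in $x^2$ and $y^2$ with no constant term.

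Set $K=\lfloor(N-1)/4\rfloor$. For $N=4K+1$, $4K+2$, $4K+3$, and $4K+4$, let $(p_0,q_0)$ be $(1,0)$, $(0,1)$, $(3,0)$, and $(2,1)$, respectively. The solutions of Eq. (9) with $p+2q=N$ are

$$(p,q)=\big(p_0+4(K-i),\;q_0+2i\big),\qquad i=0,\dots,K. \tag{10}$$

Any allowed monomial with $q\le q_0+2K$ is divisible by the one in Eq. (10) with the same $q$. One with larger $q$ is divisible by $x^{p_0}y^{q_0+2K}$, unless $N=4K+3$ and $p=1$. In that case it is divisible by $xy^{2K+2}$.

We call the monomials in Eq. (10) *minimal*, together with $xy^{2K+2}$ when $N=4K+3$. Substituting $\delta_*$ and $\varepsilon_*$ into $\Sigma_{ge}$ only multiplies monomials by further even powers of $x$ and $y$. Therefore $\Omega$ obeys Eq. (9), and its minimal coefficients can be computed at $\delta=\varepsilon=0$.

### B. Summation of the direct paths

When $p+2q=N$, every step creates photons. The product of the matrix elements is then the same for all paths:

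$$\gamma=\sqrt{(n+N)!/n!}\,.$$

The energy denominator is $-j$ at $|e,n+j\rangle$ and $N-j$ at $|g,n+j\rangle$. These paths sum to $\gamma P_N(x,y)$, where the polynomial $P_N$ does not depend on $n$.

A path of $m$ steps has sign $(-1)^{(m-1)/2}$. Hence every monomial in Eq. (10) has a nonzero coefficient, and consecutive coefficients have opposite signs. This alternation makes destructive interference possible when $y\sim x^2$.

Let $e_j$ and $g_j$ be the partial path sums, with $e_0=1$, $g_0=g_N=0$, and zero for negative indices. They satisfy

$$\begin{aligned}j\,e_j&=-(xg_{j-1}+yg_{j-2}),&&1\le j\le N,\\ (N-j)g_j&=xe_{j-1}+ye_{j-2},&&1\le j<N,\\ P_N&=xe_{N-1}+ye_{N-2}.\end{aligned} \tag{11}$$

Put $u=\sum_j(e_j+g_j)z^j$, $v=\sum_j(e_j-g_j)z^j$, $\vartheta=z\,d/dz$, and $f=xz+yz^2$. Modulo $z^{N+1}$, Eq. (11) reads

$$\begin{aligned}(\vartheta-\tfrac N2+f)u+\tfrac N2v&=P_Nz^N,\\ (\vartheta-\tfrac N2-f)v+\tfrac N2u&=-P_Nz^N.\end{aligned} \tag{12}$$

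We apply $\vartheta-N/2-f$ to the first equation and eliminate $v$ with the second. For $U=e^{xz+yz^2/2}u=\sum_jU_jz^j$, this gives

$$\left[\vartheta(\vartheta-N)-f\,(2\vartheta-N)\right]U=NP_Nz^N \pmod{z^{N+1}}. \tag{13}$$

With $s_j=N-2j$ and $U_0=1$, the coefficients obey a three-term recursion:

$$\begin{aligned}j(N-j)U_j&=xs_{j-1}U_{j-1}+ys_{j-2}U_{j-2},\qquad 1\le j<N,\\ NP_N&=xs_{N-1}U_{N-1}+ys_{N-2}U_{N-2}.\end{aligned} \tag{14}$$

To solve it, define the tridiagonal determinants $D_j(x,y)$ by

$$D_0=1,\quad D_1=x,\quad D_{j+1}=xD_j+y\beta_jD_{j-1},\qquad \beta_j=\frac{j(N-j)}{N-2j}. \tag{15}$$

Substitution shows that

$$U_j=D_j\prod_{i=1}^{j}\frac{s_{i-1}}{i(N-i)}.$$

For odd $N$ this holds for all $j<N$, and the second line of Eq. (14) gives $NP_N=D_N\prod_{i=0}^{N-1}s_i/[(N-1)!]^2$.

For $N=2M$ it holds for $j\le M$. Since $s_M=0$, the coefficient $U_M$ drops out, and $(M^2-1)U_{M+1}=ys_{M-1}U_{M-1}$. The recursion then restarts from $U_{M+1}$ with the weights $\beta_{M+2},\dots,\beta_{N-1}$. These equal $-\beta_{M-2},\dots,-\beta_1$. A tridiagonal determinant is unchanged when its indices are reversed, so

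$$NP_N=\frac{M^2\prod_{0\le i<N,\ i\ne M}s_i}{[(N-1)!]^2}\;y\,D_{M-1}(x,y)\,D_{M-1}(x,-y).$$

Evaluating the products, we obtain

$$P_N=A_N\times\begin{cases}D_N(x,y),&N\text{ odd},\\ y\,D_{N/2-1}(x,y)\,D_{N/2-1}(x,-y),&N\text{ even},\end{cases} \tag{16}$$

where

$$A_N=\frac{(-1)^{(N-1)/2}}{[(N-1)!!]^2}\ \ (N\text{ odd}),\qquad A_N=\frac{(-1)^{N/2-1}(N/2)^2}{[(N-1)!!]^2}\ \ (N\text{ even}). \tag{17}$$

For odd $N$ and $y=0$, this is Shirley's coefficient [2].

### C. Zeros of the path sum

Let $L$ be the $m\times m$ matrix, indexed by $0,\dots,m-1$, whose only nonzero entries are $L_{j-1,j}=1$ and $L_{j,j-1}=\beta_j$. By Eq. (15), $\det(1-wL)=D_m(1,-w^2)$. We use the standard fact that a real tridiagonal matrix has real simple eigenvalues if each product of opposite off-diagonal entries is positive. Such a matrix is similar to a symmetric Jacobi matrix.

For $N=2M$, take $m=M-1$. All the $\beta_j$ that occur are positive. The spectrum of $L$ is therefore real, simple, and symmetric about zero. It has $\lfloor(M-1)/2\rfloor=K$ positive eigenvalues, which we write as $c_k^{-1/2}$. Then $D_{M-1}(1,\tau)=\prod_k(1+\tau/c_k)$.

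For $N=2M+1$, take $m=N$. Now $\beta_j$ changes sign between $j=M$ and $j=M+1$, so the criterion does not apply to $L$. However, $L$ exchanges even and odd indices. It follows that $D_N(1,\tau)=\det(1+\tau T)$, where $T$ is the restriction of $L^2$ to either parity class. The matrix $T$ is tridiagonal, with

$$T_{jj}=\beta_j+\beta_{j+1},\qquad T_{j,j+2}T_{j+2,j}=\beta_{j+1}\beta_{j+2},$$

where $\beta_0=\beta_N=0$. The only negative product is $\beta_M\beta_{M+1}$, which belongs to $j=M-1$. We avoid it by choosing the class $j\equiv M\pmod2$. Then $T$ has real simple eigenvalues, and all zeros of $D_N(1,\tau)$ are real and simple. By Sec. III B this polynomial is even, has degree exactly $2K$, and equals one at $\tau=0$. Its zeros are therefore $K$ pairs $\pm c_k$.

In both cases we have found distinct numbers $0<c_1<\dots<c_K$, depending only on $N$, such that

$$P_N=C_N\,x^{p_0}y^{q_0}\prod_{k=1}^K\left(y^2-c_k^2x^4\right),\qquad C_N=\frac{(-1)^KA_N}{\prod_kc_k^2}. \tag{18}$$

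### D. Factorization of the exact coupling

For $N=4K+3$ we also need the coefficient $\gamma b$ of $xy^{2K+2}$. The corresponding paths contain one backward step. Appendix B sums them and gives

$$b=(-1)^{K+1}\frac{N\,(2K-1)!!\,(n+2K+2)}{2^{K+1}(K+1)!\,[1\cdot5\cdots(4K+1)]^2}, \tag{19}$$

with $(-1)!!=1$. The sign of $b$ is the same as that of $C_N$.

We can now state the main result, whose proof is completed in Appendix C. *For every $N\ge3$ and $n\ge0$ there are $K$ real analytic functions $y_k(x)=c_kx^2[1+O(\nu x^2)]$ such that, throughout the region $\rho<r_N$,*

$$\boxed{\;\Omega=\sqrt{\frac{(n+N)!}{n!}}\;\Gamma_N(x,y)\prod_{k=1}^{K}\left[y^2-y_k(x)^2\right]\,\left[1+O(\rho^2)\right],\;} \tag{20}$$

*where*

$$\Gamma_N=\begin{cases}C_N\,x,&N=4K+1,\\ C_N\,y,&N=4K+2,\\ x\,(C_Nx^2+by^2),&N=4K+3,\\ C_N\,x^2y,&N=4K+4.\end{cases} \tag{21}$$

The last factor in Eq. (20) is bounded away from zero. The formula therefore remains accurate arbitrarily close to the zeros of $\Omega$.

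## IV. DARK RESONANCES AND EXACT LEVEL CROSSINGS

### A. Classification of the crossings

The factor $\Gamma_N$ is nonzero whenever $xy\neq0$. Its zeros on the axes express the parity selection rules of the two pure models. Equations (6) and (20) thus give a complete classification. *At weak coupling with $\lambda\kappa\neq0$ and $|\delta|\le1/8$, the two resonant levels coincide if and only if*

$$\delta=\delta_*(x,y)\quad\text{and}\quad|y|=y_k(x)\ \text{ for some }k\in\{1,\dots,\lfloor(N-1)/4\rfloor\}. \tag{22}$$

We call the resonance *dark* when $|y|=y_k(x)$. By Eq. (7), the transition probability is then $O(\rho^4)$ at all times and for all $|\delta|\le1/8$. At any other nonzero weak couplings, it reaches $1-O(\rho^2)$ when $\delta=\delta_*$. Since $c_k$ does not depend on $n$, all pairs in the ladder become dark at the same leading-order value of $\kappa\omega_c/\lambda^2$.

At fixed $x\ne0$, Eq. (20) gives $\partial_y\Omega\ne0$ at $y=y_k(x)$. Each crossing is therefore a conical intersection in the $(\delta,y)$ plane. Moreover, the three real equations for $(\varepsilon,\delta,y)$ that define it have a nonzero Jacobian. By the implicit function theorem, the crossing is shifted but not removed by a sufficiently small perturbation that is real, symmetric, and bounded relative to $H_0$. A qubit bias is one example.

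Thus the crossings need no symmetry. They are the generic degeneracies of a real Hamiltonian, which require two parameters to be tuned [17]. A scan of one parameter will normally miss them, so there is no conflict with the avoided crossings in the spectra of Ref. [9].

### B. Resonances with three to eight photons

The table lists the minimal terms of $\Omega/\gamma$, obtained from Eqs. (16) and (19).

| $N$ | Minimal terms of $\Omega/\gamma$ | $c_1$ |
|---|---|---|
| 3 | $-\frac14x^3-\frac32(n+2)xy^2$ | none |
| 4 | $-\frac49x^2y$ | none |
| 5 | $\frac1{64}x^5-\frac5{18}xy^2$ | $\frac{3}{4\sqrt{10}}\approx0.237$ |
| 6 | $\frac1{25}x^4y-\frac1{16}y^3$ | $\frac45$ |
| 7 | $-\frac1{2304}x^7+\frac{707}{16200}x^3y^2+\frac7{200}(n+4)xy^4$ | $\frac{15}{4\sqrt{1414}}\approx0.100$ |
| 8 | $-\frac{16}{11025}x^6y+\frac{100}{3969}x^2y^3$ | $\frac6{25}$ |

For $n=0$ and $\omega_c\simeq\omega_a/N$, the cubic terms reproduce the four couplings of Ref. [10]. For three and four photons, Eq. (20) proves that those expressions have relative error $O(\rho^2)$.

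For five and six photons, the third-order expressions are incomplete. In the original units, the minimal terms at $n=0$ are

$$\begin{aligned}\Omega^{5\text{-ph}}&\simeq-\frac{125\sqrt{30}\,\lambda}{9\,\omega_a^2}\left(\kappa^2-\frac{9\lambda^4}{160\,\omega_c^2}\right),\\ \Omega^{6\text{-ph}}&\simeq-\frac{27\sqrt5\,\kappa}{\omega_a^2}\left(\kappa^2-\frac{16\lambda^4}{25\,\omega_c^2}\right).\end{aligned} \tag{23}$$

Third-order theory keeps only the first term in each bracket, and so requires $|\kappa|\omega_c\gg\lambda^2$. Below the dark curve it gives the wrong sign, however small the couplings are.

### C. Implication for NOON state generation

The NOON state scheme of Refs. [3,10] sweeps the mode frequency adiabatically through the resonance. In the Landau-Zener approximation, the sweep rate must be small compared with the square of the minimal gap. Equation (20) supplies this gap for any $N$.

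For comparable $\lambda$ and $\kappa$, the order of the gap is the smallest odd integer not less than $N/2$. Seven- to ten-photon resonances, for instance, all appear at fifth order. The gap is not monotonic in $\kappa$, however. For $N\ge5$ the scheme must be operated away from the curves in Eq. (22).

## V. EFFECT OF THE INDUCED KERR INTERACTION ON CHIRAL TRANSPORT

We now consider the junction of Ref. [10]. It consists of three copies $H_s$ of Eq. (2), each tuned to the $n=0$ resonance $\delta=\delta_*$:

$$H_{\rm ring}=\sum_{s=1}^3H_s+Jh,\qquad h=\sum_{s=1}^3\left(e^{-i\theta}a_{s+1}^\dagger a_s+{\rm H.c.}\right). \tag{24}$$

Here $a_4=a_1$, $\theta=\pi/6$, and $0<J\le1/4$. The one-photon eigenvalues of $h$ are $0$ and $\pm\sqrt3$. Hopping alone therefore permutes the three modes cyclically in the time $t_H=2\pi/(3\sqrt3J)$ [14]. Reference [10] associated chiral transfer with a large value of $\mu=3\sqrt3J/(4|\Omega|)$.

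Let $\Lambda=(x^4+y^2)^{1/4}$ be small. Equation (20) gives $\Omega=O(\Lambda^N)$. Define the Bose-Hubbard Hamiltonian

$$H_{\rm BH}=Jh+\chi\sum_sa_s^{\dagger2}a_s^2,\qquad \chi=\frac{2N(3N^2+1)}{(N^2-1)^3}x^4-\frac{2N}{N^2-4}y^2. \tag{25}$$

Let $\Psi$ be any normalized state with $N$ photons in total and all three atoms in $|g\rangle$. Appendix D proves that, for a real constant $E$,

$$\left\|e^{-iH_{\rm ring}t}\Psi-e^{-iEt}e^{-iH_{\rm BH}t}\Psi\right\|\le C\left[\Lambda+|t|\left(\Lambda^6+|\Omega|+J\Lambda\right)\right]. \tag{26}$$

For $|t|\le t_H$, the right side is $O(\Lambda+\Lambda^6/J+1/\mu)$. A large $\mu$ thus removes the multiphoton oscillation, but it leaves the Kerr term $\chi$.

### A. $J\ll|\chi|$: suppression of transfer at large $\mu$

Take $\Psi$ with all $N$ photons in the first resonator. Its interaction energy is $\chi N(N-1)$, and that of $h\Psi$ is lower by $2(N-1)\chi$. The vector $\phi=\Psi+Jh\Psi/[2(N-1)\chi]$ therefore satisfies

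$$\left[H_{\rm BH}-\chi N(N-1)\right]\phi=\frac{J^2h^2\Psi}{2(N-1)\chi}.$$

Hence $e^{-iH_{\rm BH}t}\Psi$ stays within $O(J/|\chi|)$ of $\Psi$, up to a phase, for $|t|\le t_H$. This is the familiar self-trapping effect [18].

Now let $N\ge5$ and $J=\Lambda^{9/2}$. Let $\Lambda\to0$ at a fixed ratio $y/x^2$ with $\chi\ne0$, so that $\chi$ is of order $\Lambda^4$. Then $\mu\to\infty$. Nevertheless, Eq. (26) shows that the state stays within $O(\Lambda^{1/2})$ of the initial state, up to a phase, during the whole hopping time. The constant here depends on the chosen ratio. Thus $\mu\gg1$ does not imply chiral transfer.

### B. $\chi=0$: recovery of chiral transfer

The two contributions to $\chi$ have opposite signs. They cancel when

$$|\kappa|=\sqrt{\frac{(3N^2+1)(N^2-4)}{(N^2-1)^3}}\;\frac{\lambda^2}{\omega_c}. \tag{27}$$

Kerr cancellation has previously been proposed using a second qubit [19]. Here the two couplings of a single qubit suffice.

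On the curve (27), $H_{\rm BH}=Jh$. All $N$ photons then reach the neighboring resonator at $t=t_H$, with error $O(\Lambda+\Lambda^6/J+1/\mu)$. For $N\ge5$ and the same $J=\Lambda^{9/2}$ as above, this error is $O(\Lambda^{1/2})$. Changing $\kappa\omega_c/\lambda^2$ therefore switches the junction between trapping and chiral transfer, while $\mu$ remains large.

## VI. CONCLUSIONS

We have determined every $N$-photon resonance of the gRM with $N\geq3$ at weak coupling. The exact coupling factorizes as in Eq. (20), with a relative error that is uniform in the photon number and in the ratio of the couplings. For positive couplings, the gap closes on exactly $\lfloor(N-1)/4\rfloor$ curves, whose leading coefficients follow from a finite Jacobi matrix. These are exact conical intersections of the full Hamiltonian. For a junction of three resonators, we have shown that chiral transfer also depends on an induced Kerr interaction, which vanishes on the curve (27).

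The results are analytic statements about weak coupling at fixed $N$. We have not computed the radius $r_N$ or the constants in the error terms, and we have not included dissipation. How far the crossing curves continue into the ultrastrong-coupling regime remains open.

## APPENDIX A: PROOF OF THE TWO-LEVEL REDUCTION

### 1. Convergence

Put $\xi=\sqrt\nu\,x$ and $\eta=\nu y$, and allow complex parameters with $|\delta|,|\varepsilon|<1/3$. A bare state in the range of $Q$ has unperturbed energy $\nu-k$, where $k$ is a nonzero integer. Its photon number $m$ satisfies $m+2\le\nu+|k|+2\le2\nu|k|$. Its denominator in $G$ has modulus at least $|k|/3$. Hence

$$\|(a^\dagger a+2)G\|\le6\nu,\qquad\|(a^\dagger a+2)^{1/2}G\|\le3\sqrt{2\nu}.$$

We also have $\|(a^j+a^{\dagger j})\psi\|\le2\|(a^\dagger a+2)^{j/2}\psi\|$ for $j=1,2$. It follows that

$$\|VG\|\le12(|\xi|+|\eta|),\qquad\|VP\|,\ \|PV\|\le4(|\xi|+|\eta|). \tag{A1}$$

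For $|\xi|,|\eta|<1/48$, the series $R=\sum_{m\ge0}G(VG)^m$ converges. Thus $\Sigma=PVRVP$ is holomorphic and $O(\rho^2)$, where $\rho^2=|\xi|^2+|\eta|^2$. By Cauchy's estimates, $\partial_\delta\Sigma$ and $\partial_\varepsilon\Sigma$ are also $O(\rho^2)$ for $|\delta|,|\varepsilon|\le1/4$.

For small $\rho$, the map $(\delta,\varepsilon)\mapsto(\Sigma_{gg}-\Sigma_{ee},\Sigma_{gg})$ is therefore a contraction of this bidisc. Its fixed point solves Eq. (5). The solution is $O(\rho^2)$ and is real for real couplings. It is holomorphic in $(\xi,\eta)$ on a polydisc that does not depend on $n$.

### 2. Eigenvalues and transition amplitude

For real parameters, $V$ has relative bound at most $2|y|<1$ with respect to $a^\dagger a$, so $H$ is self-adjoint on the domain of $a^\dagger a$. The operator $R$ inverts $Q(\nu+\varepsilon-H)Q$. Since $PVP=0$ for $N\ge3$, every $\varphi$ in the range of $P$ satisfies

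$$(H-\nu-\varepsilon)(\varphi+RV\varphi)=[F(\delta,\varepsilon)-\varepsilon]\varphi,\qquad F=\delta|e,n\rangle\langle e,n|+\Sigma. \tag{A2}$$

Every eigenvector of $H$ with eigenvalue $\nu+\varepsilon$ has the form $\varphi+RV\varphi$. Thus the multiplicity of $\nu+\varepsilon$ equals the dimension of the kernel of the real symmetric matrix $F-\varepsilon$.

For $|\delta|\le1/8$, each of the two ordered eigenvalues of $F(\delta,\varepsilon)$, as a function of $\varepsilon$, is a contraction of $[-1/4,1/4]$. Their fixed points $\varepsilon_\pm$ give exactly two eigenvalues of $H$.

Let $d=\delta-\delta_*$. The derivative bounds give

$$F(\delta,\varepsilon_\pm)-\varepsilon_*=F_0+Z_\pm,\qquad F_0=\begin{pmatrix}d&\Omega\\ \Omega&0\end{pmatrix},$$

with $\|Z_\pm\|\le C\rho^2(|d|+|\varepsilon_\pm-\varepsilon_*|)$. Weyl's inequality gives $|\varepsilon_\pm-\varepsilon_*-(d\pm D)/2|\le\|Z_\pm\|$. Since $|d|\le D$, we first obtain $\varepsilon_\pm-\varepsilon_*=O(D)$, and then $\|Z_\pm\|=O(\rho^2D)$. This proves Eq. (6).

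If $D>0$, the normalized vectors $\varphi_\pm$ lie within $O(\rho^2)$ of the eigenvectors of $F_0$, whose gap is $D$. If $D=0$, we take them to be the bare states. In both cases $RV\varphi_\pm$ is $O(\rho)$ and is orthogonal to the range of $P$. The two levels therefore carry weight $1-O(\rho^2)$ of each bare state. By the Cauchy-Schwarz inequality, the rest of the spectrum contributes $O(\rho^2)$ to the transition amplitude at any time. The two levels themselves give Eq. (7).

## APPENDIX B: PATHS WITH ONE BACKWARD STEP

Write $N=4\ell-1$ with $\ell=K+1$. A path contributing to $xy^{2\ell}$ must have $2\ell$ upward two-photon steps and one downward one-photon step. Suppose the downward step follows $m$ upward steps, where $0\le m\le2\ell$. The matrix elements then multiply to $\gamma(n+2m)$.

After $i$ steps the photon number is $n+j_i$, where $j_i=2i$ for $i\le m$ and $j_i=2i-3$ for $i>m$. For $1\le i\le2\ell$, the denominators are as follows.

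- For $i=2r-1$, the denominator is $4(\ell-r)+1$ if $i\le m$, and $4(\ell-r+1)$ otherwise.
- For $i=2r$, it is $-4r$ if $i\le m$, and $-(4r-3)$ otherwise.

Their inverse product is $(-1)^\ell w_m$, with

$$w_{2s}=\frac{\alpha_s\alpha_{\ell-s}}{W},\qquad w_{2s+1}=\frac{\alpha_s\alpha_{\ell-1-s}}{W}.$$

Here $W=[1\cdot5\cdots(4\ell-3)]^2$ and $\alpha_s=(1/4)_s/s!$, where $(\cdot)_s$ is the rising factorial.

Since $w_m=w_{2\ell-m}$, we may replace $n+2m$ by $n+2\ell$ in the sum over $m$. Squaring $\sum_s\alpha_sz^s=(1-z)^{-1/4}$ gives

$$W\sum_{m=0}^{2\ell}w_m=\frac{(1/2)_\ell}{\ell!}+\frac{(1/2)_{\ell-1}}{(\ell-1)!}=\frac N2\,\frac{(1/2)_{\ell-1}}{\ell!}.$$

This proves Eq. (19). These paths have $2K+3$ steps, as do the direct paths that contribute to $C_N$. Both coefficients therefore have sign $(-1)^{K+1}$.

## APPENDIX C: PROOF OF THE FACTORIZATION

We use the Weierstrass preparation argument, keeping track of uniformity in $n$. Put $X=\xi^2$ and $Y=\eta^2$. Let $p_1=1$ if $N=4K+3$, and $p_1=p_0$ otherwise. By Eq. (9) we can write

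$$\Omega=\gamma\,\nu^{-N/2}\,\xi^{p_1}\eta^{q_0}\,\Phi(X,Y).$$

We have $N!/N^N\le\gamma^2\nu^{-N}\le1$. By Appendix A, $\Phi$ is thus holomorphic and bounded on a polydisc, with radius and bound independent of $n$.

Define $a_i$ by $\sum_ia_i\tau^i=C_N\prod_k(\tau-c_k^2)$. All the $a_i$ are nonzero. We group each monomial of $\Phi$ with one minimal monomial that divides it. This gives

$$\Phi=\begin{cases}\displaystyle\sum_{i=0}^Ka_iX^{2(K-i)}Y^iu_i,&N\ne4K+3,\\[2ex] \displaystyle X\sum_{i=0}^Ka_iX^{2(K-i)}Y^iu_i+\tilde b\,Y^{K+1}u_{K+1},&N=4K+3.\end{cases} \tag{C1}$$

Here $\tilde b=b/\nu$, whose modulus is bounded above and below uniformly in $n$ by Eq. (19). On a smaller polydisc, Cauchy's estimates give $u_i=1+O(|X|+|Y|)$, again uniformly.

Substitute $Y=X^2\tau$ and divide by $X^{2K}$, or by $X^{2K+1}$ in the second case. The result is

$$C_N\prod_k(\tau-c_k^2)+O(X),$$

uniformly for $\tau$ in a fixed disc. The $c_k^2$ are distinct. By Rouché's theorem there is one simple root $\tau_k(X)=c_k^2+O(X)$ near each of them. It is holomorphic in $X$, and it is real for real $X$ by uniqueness. We have thus found $K$ zeros $Y_k=X^2\tau_k(X)$ of $\Phi$.

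For $N=4K+3$, substitute also $Y=X\sigma$ and divide by $X^{K+1}$. The result is $\sigma^K(C_N+\tilde b\sigma)+O(X)$. This gives one more zero,

$$Y_{K+1}=-(C_N/\tilde b)\,X\,[1+O(X)].$$

All these zeros are distinct for small $X\ne0$.

Fix a small $r>0$, and restrict $X$ so that all $|Y_k|<r/2$. For $|Y|<r/2$, define

$$\Xi(X,Y)=\frac1{2\pi i}\oint_{|\zeta|=r}\frac{\Phi(X,\zeta)\,d\zeta}{(\zeta-Y)\prod_k[\zeta-Y_k(X)]},$$

where the product runs over all the zeros just found. This function is holomorphic and bounded uniformly in $n$. Cauchy's formula gives $\Phi=\Xi\prod_k(Y-Y_k)$ for $X\ne0$, and hence also for $X=0$ by continuity.

Setting $X=0$ in Eq. (C1) shows that $\Xi(0,0)=C_N$ in the first case and $\Xi(0,0)=\tilde b$ in the second. Therefore $\Xi=\Xi(0,0)[1+O(|X|+|Y|)]$, and $\Phi$ has no other zeros near the origin.

For real couplings, $X,Y\ge0$ and $X+Y=\rho^2$. Since $C_N$ and $\tilde b$ have the same sign,

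$$\tilde b\,(Y-Y_{K+1})=(C_NX+\tilde bY)[1+O(X)].$$

Returning to $x$ and $y$, with $y_k(x)=x^2\sqrt{\tau_k(\nu x^2)}$, we obtain Eqs. (20) and (21).

## APPENDIX D: EFFECTIVE HAMILTONIAN OF THE JUNCTION

### 1. Kerr coefficient

For $0\le m<N$, the level $m$ of $H_0$ is simple. We repeat the construction of Appendix A at $\delta=\delta_*$, with $P=|g,m\rangle\langle g,m|$ and energy $m+\varepsilon$. The bounds hold with $\nu=N$. This gives an exact eigenvector $\psi_m=|g,m\rangle+RV|g,m\rangle$, with energy $E_m=m+\varepsilon_m$.

For $m=N$, we define $\psi_N$ by the same formula, using the two-dimensional $P$ and $\varepsilon_N=\varepsilon_*$. Equation (A2) then gives

$$(H-E_N)\psi_N=\Omega\,|e,0\rangle,\qquad E_N=N+\varepsilon_N.$$

In all cases $\|(a^\dagger a+2)(\psi_m-|g,m\rangle)\|=O(\Lambda)$.

The shift $\varepsilon_m$ is a sum over closed paths, each of size $O(\Lambda^{p+2q})$ with $p$ and $q$ even. A closed path from $|g,N\rangle$ through $|e,0\rangle$ would have $p+2q\ge2N\ge6$, so its exclusion does not affect the lower orders. Thus one formula holds for all $0\le m\le N$:

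$$\begin{aligned}\varepsilon_m={}&-x^2\left[\frac{m}{N+\delta_*-1-\varepsilon_m}+\frac{m+1}{N+\delta_*+1-\varepsilon_m}\right]\\ &-y^2\left[\frac{m(m-1)}{N-2}+\frac{(m+1)(m+2)}{N+2}\right]\\ &+\frac{x^4}{2}\left[\frac{m(m-1)}{(N-1)^2}-\frac{(m+1)(m+2)}{(N+1)^2}\right]+O(\Lambda^6).\end{aligned}$$

Insert $\varepsilon_m=-x^2(2Nm+N-1)/(N^2-1)+O(\Lambda^4)$ on the right and expand. Up to $O(\Lambda^6)$, the result is a quadratic polynomial in $m$. Its leading coefficient is

$$\frac{4N(N^2+1)}{(N^2-1)^3}x^4+\frac{2N}{(N^2-1)^2}x^4-\frac{2N}{N^2-4}y^2=\chi.$$

Hence $E_m=E^{(0)}+\tilde\omega m+\chi m(m-1)+O(\Lambda^6)$, where $E^{(0)}$ and $\tilde\omega$ do not depend on $m$.

### 2. Error bound

For $J\le1/4$ and small $\Lambda$, the interactions have relative bound less than one with respect to the total photon number. Thus $H_{\rm ring}$ is self-adjoint.

Consider the finite-dimensional space spanned by $|g,m_1\rangle|g,m_2\rangle|g,m_3\rangle$ with $m_1+m_2+m_3=N$. It is invariant under $h$. Let $S$ map each of these basis vectors to $\psi_{m_1}\otimes\psi_{m_2}\otimes\psi_{m_3}$. The bounds on $\psi_m$ give $\|S-1\|=O(\Lambda)$ and $\|h(S-1)\|=O(\Lambda)$ on this space.

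With $E=3E^{(0)}+N\tilde\omega$, we obtain

$$\begin{aligned}H_{\rm ring}S-S(E+H_{\rm BH})&=J(hS-Sh)+O(\Lambda^6+|\Omega|)\\&=O(J\Lambda+\Lambda^6+|\Omega|).\end{aligned}$$

By Duhamel's formula, the norm of $e^{-iH_{\rm ring}t}S-Se^{-i(E+H_{\rm BH})t}$ is at most $|t|$ times this bound. Replacing $S$ by the identity at both ends adds $O(\Lambda)$, which proves Eq. (26).
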